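# The full Γ-limit of the phase-field model for two-phase membranes with kinks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Helmers proved a partial Γ-convergence theorem for a phase-field model of axisymmetric two-phase membranes with kinks. He left open the full Γ-limit and the case of vanishing Gauss rigidity. We settle both questions in the optimal range $-4k<k_G\le0$, with or without his monotonicity assumption. The limit contains a homogenised energy on the axis. For $-4k<k_G<0$ we also remove rotational symmetry and identify the Γ-limit at piecewise smooth membranes with creases and tethers.

## 1. Results

### The model and previous work

Let $C_0\ge1$ and let $k,k_G,H_s,W$ be continuous on $[-C_0,C_0]$. Assume that $k>0$ and that $W\ge0$ is even and vanishes exactly at $\pm1$. For a closed oriented surface with phase field $u$, set

$$\mathcal F_\varepsilon=\int \Big(b+\varepsilon|\nabla u|^2+\frac{W(u)}\varepsilon+\varepsilon|B|^2\Big)d\mu,\qquad b=u^2\big(k(u)(H-H_s(u))^2+k_G(u)K\big).$$

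Here $B$ is the second fundamental form, $H=\kappa_1+\kappa_2$ and $K=\kappa_1\kappa_2$. The constraints are

$$|u|\le C_0,\qquad \int d\mu=A_0,\qquad \int u\,d\mu=mA_0, \tag{1}$$

where $A_0>0$ and $|m|<1$, so that both phases are present. Put $\sigma=\int_{-1}^12\sqrt W$ and $\hat\sigma=2\sqrt{W(0)}$.

To my knowledge, the best previous result for this energy is Helmers' [H1, Theorem 3.4]. It concerns surfaces of revolution whose generating curve $(x,y)$ has $x'\ge0$, and it assumes $-2k<k_G<0$. It gives compactness and a lower bound, but recovery sequences only for limit curves of constant speed. Section 5.1 of [H1] leaves open the full Γ-limit and the axis energy for $k_G\equiv0$.

Related results concern models without a kink energy. These include an axisymmetric Γ-limit [H2], existence of sharp-interface minimisers [CMV, BLS], and compactness and lower bounds without symmetry [OR, LMO]. The range $-4k<k_G<0$ appears in [CMV].

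### Surfaces of revolution

An *arc* is a pair $(\gamma,u)$ on a compact interval $J$, where $\gamma=(x,y)$ is Lipschitz, $y>0$, $\gamma'=(\cos\varphi,\sin\varphi)$ and $|u|\le C_0$. We call it

- *diffuse* if $\varphi,u\in W^{1,2}$;
- *sharp* if $J$ splits into finitely many intervals on each of which $\varphi\in W^{1,2}$ and $u\equiv1$ or $u\equiv-1$;
- *monotone* if $|\varphi|\le\pi/2$;
- *slack* if $Q:=u^2(k(u)H^2+k_G(u)K)$ vanishes almost everywhere.

Curvatures refer to the surface obtained by rotation about the $x$-axis, so $\kappa_1=-\varphi'$ and $\kappa_2=\cos\varphi/y$. For a sharp arc, $S$ is the set where $\gamma'$ or $u$ jumps, and $\omega\in[0,\pi]$ is the angle between the one-sided tangents. For diffuse and sharp arcs respectively, define

$$I_\varepsilon=\int y\Big(\varepsilon u'^2+\frac{W(u)}\varepsilon+\varepsilon H^2\Big)ds,\qquad I_0=\sum_S y\,(\sigma+\hat\sigma\omega).$$

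An *admissible membrane* is a pair $(\gamma,u)\in W^{2,1}_{\rm loc}\times W^{1,1}_{\rm loc}$ on $(0,1)$ such that $\gamma$ has constant speed, $y>0$ in $(0,1)$, $y(0)=y(1)=0$, $\int(|B|^2+|\nabla u|^2)\,d\mu<\infty$, and (1) holds. In the *monotone class*, which is that of [H1], we also require $x'\ge0$. In the *free class* we do not.

We use the distance $\|\gamma-\tilde\gamma\|_\infty+\|yu-\tilde y\tilde u\|_{L^1}$ on pairs with $y\ge0$ and $|u|\le C_0$. It induces the convergence used in [H1].

A *limit membrane* is a pair on $[0,1]$ with the following properties after the substitution $s=Lt$, for some $L>0$:

- $\gamma$ is 1-Lipschitz, $y\ge0$ and $y(0)=y(L)=0$, and $x'\ge0$ in the monotone class;
- its restriction to every compact interval in $\{y>0\}$ is a sharp arc;
- the constraints (1) hold.

The number $L$ is the speed on $\{y>0\}$, so it is determined by $\gamma$. Primes always denote $d/ds$. Define

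$$\mathcal F(\gamma,u)=2\pi\Big[\int_{\{y>0\}}yb\,ds+\sum_Sy\,(\sigma+\hat\sigma\omega)+\int_{\{y=0\}}f(x')\,ds\Big]. \tag{2}$$

Both $\mathcal F_\varepsilon$ and $\mathcal F$ are $+\infty$ outside their domains.

In the free class, $f\equiv\hat\sigma$ on $[-1,1]$. In the monotone class, $f$ is given by a cell formula. A *cell* is a monotone slack arc, diffuse or sharp, extended to $\mathbb R$ with $(y,\varphi,u)$ periodic. Let $L$, $X=\int\cos\varphi$ and $I$ be its length, advance and energy per period, where $I=I_1$ for diffuse cells and $I=I_0$ for sharp cells. Then

> $f$ is the largest convex lower semicontinuous function on $[0,1]$ such that $f(X/L)\le I/L$ for every cell.

**Theorem 1.** Let $-4k<k_G\le0$ on $[-C_0,C_0]$. In either class, every sequence with $\varepsilon\to0$ and $\sup\mathcal F_\varepsilon<\infty$ has a convergent subsequence after translations along the axis, and $\mathcal F_\varepsilon$ Γ-converges to $\mathcal F$.

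**Theorem 2.** Under the same assumption, the density $f$ of the monotone class is continuous and satisfies

$$f(1)=\hat\sigma,\qquad f(0)=\frac{\sigma+\pi\hat\sigma}2,\qquad f(\theta)\ge\hat\sigma\Big(\theta+\frac\pi2(1-\theta)\Big),\qquad f\Big(\frac2\pi\Big)\le\frac{4\hat\sigma}\pi .$$

Helmers' lower bound is (2) with $\hat\sigma x'$ in place of $f(x')$. At finite energy it is therefore attained *only* on curves of constant speed. For $W=(1-u^2)^2$, the last inequality shows that $f$ is not affine.

The range of $k_G$ is optimal in the following sense.

**Proposition 3.** If $k_G>0$ or $k_G<-4k$ somewhere, then $\inf\mathcal F_\varepsilon\to-\infty$. If $k_G\equiv-4k$ and $H_s\equiv0$, then compactness fails.

### Surfaces without symmetry

Now admit all closed connected oriented surfaces $\Sigma$, of any genus, immersed in $\mathbb R^3$ with regularity $C^1\cap W^{2,2}$, and all $u\in W^{1,2}(\Sigma)$ satisfying (1). A *creased membrane* $(M,u,T)$ consists of the following.

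- $M$ is a closed oriented embedded surface, possibly disconnected. It is smooth outside a finite union $S$ of disjoint smooth closed curves, and smooth up to $S$ from both sides. The angle $\omega$ between the one-sided normals is less than $\pi$.
- $u=\pm1$ is locally constant on $M\setminus S$, and (1) holds. Along each curve of $S$, either $u$ jumps or $\omega>0$ everywhere.
- $T$ is a finite union of compact smooth embedded curves, the *tethers*. They meet each other and $M$ only at their endpoints, and $M\cup T$ is connected.

We write $(\Sigma_\varepsilon,u_\varepsilon)\to(M,u,T)$ if the images converge to $M\cup T$ in Hausdorff distance and

$$\int\psi(\xi,\nu_\varepsilon,u_\varepsilon)\,d\mu_\varepsilon\to\int_M\psi(\xi,\nu,u)\,d\mathcal H^2$$

for every continuous function $\psi$ of position, normal and phase.

**Theorem 4.** Let $-4k<k_G<0$. At every creased membrane the Γ-limit of $\mathcal F_\varepsilon$ exists and equals

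$$\int_Mb\,d\mathcal H^2+\int_S(\sigma+\hat\sigma\omega)\,d\mathcal H^1+2\pi\hat\sigma\,\mathcal H^1(T).$$

We make no claim about rougher non-symmetric limits.

## 2. Away from the axis

Except in Section 3 and the proof of Proposition 3, we assume $-4k<k_G\le0$. Write $E_\varepsilon=I_\varepsilon+\int yb$ for $\varepsilon\ge0$, and let $h$ be the sum of the two end heights of an arc. Put

$$\Psi(t)=\int_0^{|t|}2\sqrt W,\qquad \hat\sigma_\tau=2\min_{|t|\le\tau}\sqrt{W(t)}\quad(0<\tau<1).$$

From $y\varphi'=\cos\varphi-yH$ we get

$$(y\sin\varphi)'=1-yH\cos\varphi,\quad (y\cos\varphi)'=yH\sin\varphi,\quad (y\varphi)'=\varphi\sin\varphi+\cos\varphi-yH. \tag{3}$$

Also $y''=-yK$ and $|B|^2=H^2-2K$, so on diffuse arcs

$$\Big|\int y|B|^2-\int yH^2\Big|\le4,\qquad 2\int|y''|\le\int y|B|^2. \tag{4}$$

In particular $|\mathcal F_\varepsilon-2\pi E_\varepsilon|\le8\pi\varepsilon$. Next,

$$Q=u^2\Big[\Big(k+\frac{k_G}4\Big)H^2-\frac{k_G}4(\kappa_1-\kappa_2)^2\Big]\ge cu^2H^2,\qquad |b-Q|\le \frac Q2+C_1. \tag{5}$$

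Distinguishing $|u|\le1/2$ from $|u|>1/2$ gives

$$|H|\le C(1+Q+\varepsilon H^2+W(u)/\varepsilon). \tag{6}$$

All dilations of arcs are centred on the axis. They preserve $\int yQ$, and $I_{t\varepsilon}(t\alpha)=tI_\varepsilon(\alpha)$ for an arc $\alpha$.

The next lemma adapts the argument of [H1].

**Lemma 5.** Let $\varepsilon\to0$, and let $(\gamma_\varepsilon,u_\varepsilon)$ be diffuse arcs on $J$ with $I_\varepsilon+\int y_\varepsilon Q_\varepsilon\le C$. Suppose $\gamma_\varepsilon\to\gamma$ uniformly, with $y>0$. Then along a subsequence $u_\varepsilon\to u$ in $L^1$, the pair $(\gamma,u)$ is a sharp arc, and

$$I_0\le\liminf I_\varepsilon,\qquad \int yQ\le\liminf\int y_\varepsilon Q_\varepsilon,\qquad \int yb\le\liminf\int y_\varepsilon b_\varepsilon .$$

*Proof.* The curvatures $\kappa_{2,\varepsilon}$ are bounded, $u_\varepsilon\varphi_\varepsilon'$ is bounded in $L^2$, and $|u_\varepsilon|\to1$ in measure. By (6), $\varphi_\varepsilon$ is bounded in $W^{1,1}$ after subtracting multiples of $2\pi$. We may assume that $\varphi_\varepsilon\to\varphi$ in $L^1$ and that the integrands of $I_\varepsilon$ converge weakly to a measure $\lambda$. Let $S^*$ be the finite set consisting of $\partial J$ and the points with $\lambda(\{s\})\ge\sigma y(s)$.

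Suppose $u_\varepsilon(s_\varepsilon)\to0$ and $s_\varepsilon\to s\notin\partial J$ along a subsequence. In any neighbourhood of $s$, $|u_\varepsilon|$ rises to $1-o(1)$ on both sides of $s_\varepsilon$. Since $\varepsilon u'^2+W/\varepsilon\ge|\Psi(u)'|$, it follows that $s\in S^*$.

Thus $|u_\varepsilon|$ is eventually bounded away from zero on each compact subset of $J\setminus S^*$. A subsequence converges to a function $u=\pm1$ that is locally constant there, and $\varphi_\varepsilon\rightharpoonup\varphi$ in $W^{1,2}_{\rm loc}(J\setminus S^*)$. Hence $u_\varepsilon\kappa_{i,\varepsilon}\rightharpoonup u\kappa_i$ in $L^2(J)$, and the limit is a sharp arc with $S\subset S^*$. The inequalities for $Q$ and $b$ follow from (5) and weak lower semicontinuity, since $b-Q$ is affine in $uH$.

Let $s\in S$ have $\omega>0$, and fix $\tau$. For small $r$, Cauchy–Schwarz on $\{|u_\varepsilon|>\tau\}$ gives

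$$\liminf\int_{[s-r,s+r]\cap\{|u_\varepsilon|\le\tau\}}|H_\varepsilon|\ \ge\ |\varphi(s+r)-\varphi(s-r)|-Cr-\frac{C\sqrt r}\tau>0 .$$

In particular the domain of integration is nonempty, so $|u_\varepsilon|$ makes two transitions between $\tau$ and $1-o(1)$ in $[s-2r,s+2r]$. On $\{|u_\varepsilon|\le\tau\}$ use $\varepsilon H^2+W/\varepsilon\ge\hat\sigma_\tau|H|$. On its complement count the two transitions. Letting $r\to0$ gives

$$\lambda(\{s\})\ge y(s)\big(\hat\sigma_\tau\omega+\sigma-2\Psi(\tau)\big).$$

Now let $\tau\to0$. ∎

## 3. Three constructions

These constructions preserve monotonicity and need no condition on $k_G$. An *$\varepsilon$-link* is a diffuse arc with both ends in the *standard state* $y=\varepsilon$, $\gamma'=(1,0)$, $u=0$. Links can be concatenated after horizontal translation.

**Lemma 6 (connectors).** Any state with height $y_0>0$, arbitrary direction and $u=0$ can be joined to the standard state, in either order, by a diffuse arc whose length and energy $I_\varepsilon$ are at most $C(\varepsilon+y_0)$. On this arc $uB=0$, so it is slack and $|b|\le C$.

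*Proof.* Scale to $\varepsilon=1$. Turn to $\varphi=\pi/2$ on a circle of radius $\min(y_0,1)/4$ and rise vertically by 2. Turn to $-\pi/2$ on a unit half circle and descend to height 2. Turn to $0$ on a unit quarter circle.

On the descent, let $u$ be the minimum of 1 and the distance to the ends of that segment. Elsewhere let $u=0$. The integrand of $I_1$ vanishes where $u=1$, and each remaining piece costs at most $C(1+y_0)$. Reflection gives the other order. ∎

**Lemma 7 (rounding).** Let $\alpha$ be a sharp arc with $h\le1$. There are $\varepsilon$-links with $\limsup E_\varepsilon\le E_0(\alpha)+Ch$. Each consists of two connectors of length at most $C(\varepsilon+h)$ and a middle part converging to $\alpha$. The constant $C$ does not depend on $\alpha$.

*Proof.* Given $\eta>0$, choose as in [MM] a Lipschitz function $p:[0,\infty)\to[0,1]$ with

$$p(0)=0,\qquad p=1\text{ near }\infty,\qquad \int_0^\infty(p'^2+W(p))\le\frac\sigma2+\eta. \tag{7}$$

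Cut $\alpha$ at $S$. On each piece multiply $u$ by $p(d/\varepsilon)$, where $d$ is the distance to the ends of the piece. At each $s\in S$ insert a circular arc of radius $2\varepsilon/\hat\sigma$, with $u=0$, that turns through $\omega$ from the incoming to the outgoing direction. Its length is $2\varepsilon\omega/\hat\sigma$, and on it $|H|=\hat\sigma/(2\varepsilon)+O(1)$. So its energy tends to $y(s)\hat\sigma\omega$.

Each insertion changes the height by $O(\varepsilon)$. Restore continuity successively by dilating the following piece by $1+O(\varepsilon)$ and translating it. Finally attach connectors.

In the limit, the two profiles at $s$ cost at most $y(s)(\sigma+2\eta)$, and the ends cost at most $Ch$. On the original pieces, $\varepsilon\int yH^2\to0$ and $\int yb$ converges by dominated convergence. Let $\eta\to0$ diagonally. ∎

Write $\langle t\rangle=\max(-1,\min(1,t))$.

**Lemma 8 (closing).** Consider $\varepsilon$-links with $2\pi\int y\to A_0$, $2\pi\int yu\to mA_0$, and $I_\varepsilon+\int y|b-Q|$ bounded. Adding end pieces of length $o(1)$ and dilating by $1+o(1)$ turns them into admissible membranes and changes $E_\varepsilon$ by $o(1)$.

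*Proof.* Close the first end by a quarter circle with $u=0$. At the second end, turn upwards on a circle of radius $\varepsilon$ and rise to a small fixed height $\rho$. Then turn on a half circle of radius $\varepsilon$ and descend to the axis.

Put $u=0$ on the circles. On the two verticals put $u=\min(1,d/\varepsilon)\langle(r-y)/\varepsilon\rangle$, where $d$ is the distance along the curve to the circles. The added length and energy are $O(\rho)$, uniformly for $r\in[0,\rho]$.

As $r$ runs from $0$ to $\rho$, the contribution of these pieces to $\int y(u-m)$ moves continuously from $-(1+m)\rho^2+o(1)$ to $(1-m)\rho^2+o(1)$. For small $\varepsilon$, some $r$ therefore makes the total zero. Let $\rho\to0$ slowly, and dilate to area $A_0$. The dilation preserves $\int yQ$, and by the assumed bounds it changes the other terms by $o(1)$. ∎

## 4. Proof of Theorem 2

*Upper bounds.* The cylinder $y=2/\hat\sigma$, $u=0$ gives $f(1)\le\hat\sigma$.

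The sharp cell with $u=1$ that runs vertically up and down between heights $\delta$ and 1 has $X=0$, $L=2(1-\delta)$ and $I=(\sigma+\pi\hat\sigma)(1+\delta)$. So $f(0)\le(\sigma+\pi\hat\sigma)/2$. Being finite, convex and lower semicontinuous on $[0,1]$, $f$ is continuous.

Next take $u=0$, and alternate the bands $|\varphi|\le\pi/2-\delta$ of spheres of radius $4/\hat\sigma$ with the tangent catenoidal necks. As $\delta\to0$ we get $L\to4\pi/\hat\sigma$, $X\to8/\hat\sigma$ and $I\to16$. Hence $f(2/\pi)\le4\hat\sigma/\pi$.

*Lower bounds.* As a function of $\cos\varphi\in[0,1]$, the quantity $\varphi\sin\varphi+\cos\varphi$ has derivative $-\varphi\cot\varphi$ and is concave. So over one period

$$\int(\varphi\sin\varphi+\cos\varphi)\ge V:=X+\tfrac\pi2(L-X).$$

On a sharp cell $H=0$. Integrating (3) gives $L\le2\sum_Sy$ and $V\le\sum_Sy\omega$, so

$$I\ge\hat\sigma V+\sigma L/2. \tag{8}$$

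On a diffuse cell $uH=0$. Therefore $I\ge\hat\sigma\int y|H|+\int y|\Psi(u)'|$. Integrate the third identity in (3), and also the first one multiplied by $\Psi(u)$. This gives

$$I\ge\hat\sigma V+\int\Psi(u). \tag{9}$$

The affine lower bound for $f$ follows, and with it $f(1)=\hat\sigma$.

It remains to bound $f(0)$ from below. On a diffuse cell let $\chi=\min(y,R)$ with $R\ge1$. Then $(\chi\sin\varphi)'\ge1_{\{y<R\}}-\chi H\cos\varphi$, so

$$|\{y<R\}|\le\int\sqrt{Ry}\,|H|\cos\varphi\le\sqrt{RXI}\le I/R+R^2X .$$

For $0<t<1$, the potential term gives $|\{|u|<t,\ y\ge R\}|\le C_tI/R$. Inserting both estimates into (9) yields

$$(1+C_t'/R)\,I\ge\big(\Psi(t)+\pi\hat\sigma/2\big)L-CR^2X .$$

By (8), this also holds for sharp cells. Thus $(1+C_t'/R)f(0)\ge\Psi(t)+\pi\hat\sigma/2$. Let $R\to\infty$ and then $t\to1$. ∎

## 5. The lower bound near the axis

A collapsing surface may oscillate on many scales at once, and it need not be slack. This section shows that it still cannot do better than the cells. Fix an affine function $g\le f$.

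A *pinched arc* is defined like a diffuse arc, except that $y$ may vanish at finitely many interior points. We require $\varphi,u\in W^{1,2}_{\rm loc}(\{y>0\})$ and $I_1<\infty$.

We use the following fact, as in [H2]. Suppose that $y(s_*)=0$, and that on one side of $s_*$ we have $y>0$, $\varphi\in W^{1,2}_{\rm loc}$ and $\int yH^2<\infty$. Then on that side

$$y'(s)\to\operatorname{sign}(s-s_*)\quad\text{as }s\to s_*. \tag{10}$$

Indeed, by (4), $y'$ has a limit and $\int\cos^2\varphi/y<\infty$. Since $y\le|s-s_*|$, this forces $\cos\varphi\to0$.

**Lemma 9.** In the monotone class there is $\Lambda=\Lambda(g)$ such that

$$\int g(x')\le I_\varepsilon+\Lambda(\varepsilon+h)$$

for all slack sharp arcs with $\varepsilon=0$, and for all slack diffuse or pinched arcs with $\varepsilon>0$.

*Proof.* Every cell satisfies $\int g(x')=Lg(X/L)\le I$. A sharp arc becomes a cell if we append a vertical segment that returns to the initial height. This adds length at most $h$ and energy at most $(\sigma+\pi\hat\sigma)h$.

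In the other case scale to $\varepsilon=1$. If $H\equiv0$, then $|J|\le h$ by (3), and we are done. So assume $H\not\equiv0$.

*Truncation preserves slackness.* On a component $U$ of $\{y>0,\ u\ne0\}$ we have $H=0$, so $y\cos\varphi$ is a constant $c$. If $c=0$, the surface is flat on $U$. Otherwise $K=-c^2/y^4\ne0$, so $k_G(u)=0$ on $U$. Since $U\neq J$, it has a boundary point in $J\setminus U$. There $y\ge|c|>0$, and hence $u=0$. Thus $k_G$ vanishes between $0$ and $u(s)$ for every $s\in U$.

Consequently, for Lipschitz $\chi:J\to[0,1]$, replacing $u$ by $\operatorname{sign}(u)\min(|u|,C_0\chi)$ keeps the arc slack. It increases $I_1$ by at most

$$\int_{\{\chi<1\}}y\,(C_0^2\chi'^2+\max W). \tag{11}$$

*Opening a pinch $s_*$.* Since $y\le|s-s_*|$, a logarithmic cutoff makes $u=0$ near $s_*$ at arbitrarily small cost (11). By (10), there are points $s_-<s_*<s_+$ of small height $\rho$ with $|\varphi(s_\pm)\mp\pi/2|\le\beta$, where $0<\beta\to0$ as $\rho\to0$.

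From $s_-$, turn to the vertical on a circle of radius $\rho$ and descend to height $\rho/2$. Turn through $\beta$ on another such circle, and follow the tangent catenoid to its waist. Perform the mirror construction backwards from $s_+$. The two waists have the same height, so the halves join after a translation. The new piece has $u=0$, length $O(\rho)$ and $\int yH^2=O(\beta)$. Hence the pinches can be removed with arbitrarily small loss in the claimed inequality.

*The ends.* Truncate with $\chi=\min(1,\operatorname{dist}(\cdot,\partial J))$ and attach connectors. This adds at most $C(1+h)$ to length and energy. The result is a slack 1-link, which is one period of a cell. ∎

**Proposition 10.** In either class, for every $\eta>0$ there is $N$ such that all diffuse arcs and all $\varepsilon>0$ satisfy

$$\int_J(g(x')-\eta)\le I_\varepsilon+N\int_J(\varepsilon+y)\,yQ+N(\varepsilon+h).$$

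*Proof.* In the free class choose $\tau$ with $\hat\sigma_\tau\ge\hat\sigma-\eta/2$. By (3),

$$\hat\sigma_\tau(|J|-h)\le\hat\sigma_\tau\int y|H|\le I_\varepsilon+\hat\sigma\int_{\{|u|>\tau\}}y|H| .$$

On $\{|u|>\tau\}$, (5) gives $\hat\sigma y|H|\le\eta/2+Ny^2Q$. This proves the claim.

In the monotone class scale to $\varepsilon=1$ and fix $R\ge\max(1,4\Lambda/\eta)$. Call an arc on $[s_0,s_1]$ a *block* if $s-s_0\le R(1+y(s))$ throughout, with equality at $s_1$.

*Step 1.* We claim that for some $N$ every block satisfies

$$\int(g(x')-\eta/2)\le I_1+N\int(1+y)\,yQ+\Lambda(2+h). \tag{12}$$

Otherwise, for each $n$ take a block that violates (12) with $N=n$. Rescale it to $[0,1]$ by the reciprocal $\varepsilon_n\le1/R$ of its length. Then $\varepsilon_n+y_n(s)\ge s/R$, with equality at $s=1$, and

$$I_{\varepsilon_n}+n\int(\varepsilon_n+y_n)y_nQ_n+\Lambda(2\varepsilon_n+h_n)\le\int_0^1g(x_n')-\frac\eta2. \tag{13}$$

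After translating and passing to a subsequence, $\gamma_n\to\gamma$ uniformly, $\varepsilon_n\to\varepsilon_*$ and $I_{\varepsilon_n}\to I_*$. The block condition and (13) give $\int_\tau^1y_nQ_n\to0$ for every $\tau>0$. We show that Lemma 9 applies to the limit on $[\tau,1-\tau]$ for small $\tau$, and that its energy $I_{\varepsilon_*}$ there is at most $I_*$.

If $\varepsilon_*=0$, then $y(s)\ge s/R$, and this follows from Lemma 5.

If $\varepsilon_*>0$, then (4) bounds $\int y_n(|B_n|^2+u_n'^2)$ and $\int|y_n''|$. So $y_n'\to y'$ in $L^1$, and $y'\in BV$. Locally in $\{y>0\}$, a subsequence of $(\varphi_n,u_n)$ converges weakly in $W^{1,2}$. By lower semicontinuity, the limit is slack and $I_{\varepsilon_*}\le I_*$.

On $Z=\{y=0\}$ we have $\int_Z\cos^2\varphi_n\le C\max_Zy_n\to0$, so $|y'|=1$ almost everywhere on $Z$. But $y'=0$ almost everywhere on $Z$, so $|Z|=0$. By (10), $y'$ passes from $1$ to $-1$ on each component of $\{y>0\}$ with both ends in $Z$. Since $y'\in BV$, there are finitely many components. Thus $Z$ is finite, and the limit on $[\tau,1-\tau]$ is a diffuse or pinched arc.

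In both cases, Lemma 9 and $\tau\to0$ give

$$\int_0^1g(x')\le I_*+\Lambda(\varepsilon_*+y(0)+y(1)).$$

Since $g$ is affine, $\int g(x_n')\to\int g(x')$. This contradicts (13).

*Step 2.* Cut an arbitrary arc into consecutive blocks, letting $s_{i+1}$ be the first $s>s_i$ with $s-s_i=R(1+y(s))$. The remainder has length at most $R(1+h)$. Since $1+y(s_{i+1})=(s_{i+1}-s_i)/R$, the terms $\Lambda(2+h)$ in (12), summed over the blocks, total at most

$$\Lambda(1+y(s_0))+2\Lambda|J|/R\le\Lambda(1+h)+\eta|J|/2.$$

Add the inequalities (12) and enlarge $N$ to absorb the remainder. ∎

## 6. Proofs of Theorem 1 and Proposition 3

**Compactness.** By (1) and (5), bounded energy bounds $I_\varepsilon+\int y_\varepsilon Q_\varepsilon$. By (3) and (6), the lengths satisfy $L_\varepsilon\le\int y_\varepsilon|H_\varepsilon|\le C$. The area constraint bounds them away from zero. After translation, a subsequence of the curves converges uniformly and $L_\varepsilon\to L>0$. Apply Lemma 5 on an exhaustion of $\{y>0\}$. This gives $y_\varepsilon u_\varepsilon\to yu$ in $L^1$. The constraints pass to the limit, so $(\gamma,u)$ is a limit membrane.

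**Lower bound.** Consider a convergent sequence, parametrised by arclength, whose energies have a finite limit. Along a subsequence, the nonnegative measures

$$y_\varepsilon\big(\varepsilon u_\varepsilon'^2+W(u_\varepsilon)/\varepsilon+\varepsilon H_\varepsilon^2+b_\varepsilon+C_1\big)\,ds$$

converge weakly to a measure $\lambda$ of mass $\lim E_\varepsilon+C_1\int y$. Lemma 5 and exhaustion give

$$\lambda(\{y>0\})\ge\int_{\{y>0\}}y(b+C_1)+\sum_Sy(\sigma+\hat\sigma\omega).$$

Let $s\in(0,L)$ be a zero of $y$ at which $\gamma$ is differentiable. Then $y(s\pm r)=o(r)$. Fix $g\le f$ affine and $\eta>0$, and let $N$ be as in Proposition 10. For small $r$ and $\varepsilon$ we have $N(\varepsilon+y_\varepsilon)\le1/2$ on $J=[s-r,s+r]$. Since $Q/2\le b+C_1$, the proposition gives

$$\lambda(J)\ge\int_J(g(x')-\eta)-N\big(y(s-r)+y(s+r)\big).$$

Divide by $2r$ and let $r\to0$. Taking the supremum over $g$ and $\eta$, the lower density of $\lambda$ at $s$ is at least $f(x'(s))$. Hence $\lambda(\{y=0\})\ge\int_{\{y=0\}}f(x')$, and $\lim\mathcal F_\varepsilon\ge\mathcal F(\gamma,u)$.

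**Upper bound.** Call $(\theta,e)$ *attainable* if for each $l>0$ there are $\varepsilon$-links such that, as $\varepsilon\to0$,

$$\text{length}\to l,\qquad \int x'\to\theta l,\qquad \max y\to0,\qquad \limsup E_\varepsilon\le el .$$

The attainable set is convex by concatenation and closed by a diagonal argument. It is also stable under increasing $e$. We check that it contains $(X/L,I/L)$ for every cell. Note that $|b|\le C$ on slack arcs.

- On a diffuse cell $u$ has a zero, since otherwise $H\equiv0$, which contradicts (3) and periodicity. Starting at a zero, take $\lfloor l/(\varepsilon L)\rfloor$ periods, dilate by $\varepsilon$ and attach connectors.
- For a sharp cell, dilate $n$ periods to total length $l$. This arc has height $O(1/n)$ and $E_0\le lI/L+O(1/n)$. Apply Lemma 7 and let $n\to\infty$ slowly.

So $(\theta,f(\theta))$ is attainable for every $\theta$. In the free class the same follows from the cylinders of radius $2/\hat\sigma$ with $u=0$ and $\varphi\equiv0$ or $\varphi\equiv\pi$.

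Now let $\mathcal F(\gamma,u)<\infty$ and $0<\delta<1$. Choose finitely many compact intervals $J_i$ in distinct components of $\{y>0\}$ such that their end heights sum to at most $\delta$ and $|\{y>0\}\setminus\bigcup J_i|\le\delta$. Then $y\le2\delta$ outside $\bigcup J_i$. Divide the rest of $[0,L]$ into finitely many intervals $K_j$ of length at most $\delta$, and let $\theta_j$ be the mean of $x'$ on $K_j$.

Replace each $J_i$ by the links of Lemma 7. Replace each $K_j$ by links attaining $(\theta_j,f(\theta_j))$ with $l=|K_j|$. Concatenate them in order. Since $f$ is bounded and $b\ge-C_1$, Jensen's inequality gives

$$\limsup E_\varepsilon\le\sum_iE_0(J_i)+\sum_j\int_{K_j}f(x')+C\delta\le\frac{\mathcal F(\gamma,u)}{2\pi}+C'\delta .$$

Corresponding points of the old and new curves differ in position and in arclength parameter by $O(\delta)+o(1)$. Moreover, $u$ is locally constant near almost every point of $\{y>0\}$. Letting $\delta\to0$ slowly, we obtain links whose lengths tend to $L$ and whose constant-speed parametrisations converge to $(\gamma,u)$. By (5), Lemma 8 applies and makes them admissible. This proves Theorem 1. ∎

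**Proof of Proposition 3.** Take a round sphere with one interface that satisfies (1). Lemma 7, applied to bands exhausting it, gives links of bounded energy that satisfy the hypotheses of Lemma 8. We append further links before closing.

Suppose $k_G(u_0)>0$ or $k_G(u_0)<-4k(u_0)$. By continuity we may take $u_0\ne0$. Take a catenoidal band in the first case and a spherical band in the second. Put $u=u_0$, tapered to zero on very short end intervals, and attach connectors. This is a 1-link with $\int yQ<0$. Append $\lfloor1/\varepsilon\rfloor$ copies dilated by $\varepsilon$. Their total area is $O(\varepsilon)$ and $I_\varepsilon+\int y|b-Q|$ stays bounded, while $\int yQ\to-\infty$.

Suppose $k_G\equiv-4k$ and $H_s\equiv0$. Append $\lfloor1/\varepsilon\rfloor$ spheres of radius $\varepsilon^{2/3}$, each cut at height $\varepsilon$ and fitted with connectors. On each let $u=\min(1,d/\varepsilon)$, where $d$ is the distance to the cuts. Each has $b=Q=0$ and $I_\varepsilon=O(\varepsilon)$. The added area tends to zero, but the diameter tends to infinity. ∎

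## 7. Proof of Theorem 4

### Lower bound

Take a convergent sequence of bounded energy. We use the integral constraints only to bound the area, so by mollification we may assume that $\Sigma_\varepsilon$ and $u_\varepsilon$ are smooth. Gradients below are tangential. Put

$$e_\varepsilon=\varepsilon|\nabla u_\varepsilon|^2+W(u_\varepsilon)/\varepsilon+\varepsilon|B_\varepsilon|^2 .$$

Since now $Q\ge cu^2|B|^2$, we obtain as in (6) that

$$\int\big(e_\varepsilon+u_\varepsilon^2|B_\varepsilon|^2+|B_\varepsilon|\big)d\mu_\varepsilon\le C .$$

Along a subsequence, let $\lambda$, $\beta$ and $\beta_\tau$ be the weak limits on $\mathbb R^3$ of $e_\varepsilon\mu_\varepsilon$, $|B_\varepsilon|\mu_\varepsilon$ and $1_{\{|u_\varepsilon|>\tau\}}|B_\varepsilon|\mu_\varepsilon$, for $\tau=\frac12,\frac13,\dots$. By Cauchy–Schwarz, $\beta_\tau$ is absolutely continuous with respect to $\mathcal H^2|_M$. In particular $\beta_\tau(S\cup T)=0$.

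*Bending energy.* Regard $B=\nabla\nu$ as a $3\times3$ matrix. Extend $\nu,u,B$ from $M\setminus S$ to smooth maps $n,v,A$ on $\mathbb R^3\setminus S$, with $|v|\le1$. Let $\chi\in C_c^\infty(\mathbb R^3\setminus S)$. The definition of convergence implies:

(∗) If a continuous function $\psi(\xi,\nu,u)$ vanishes on the graph of $(\nu,u)$ over $M\setminus S$, then $\|\chi\,\psi(\xi,\nu_\varepsilon,u_\varepsilon)\|_{L^2(\mu_\varepsilon)}\to0$.

We claim that

$$\int\chi u_\varepsilon^2(B_\varepsilon-A)\,d\mu_\varepsilon\to0. \tag{14}$$

We use a small oscillating test function, an idea from SBV theory [AM]. Let $\zeta$ be smooth, with $\zeta(t)=0$ for $|t|\le1/4$ and $\zeta(t)=1$ for $|t|\ge1/2$. Fix $\delta>0$ and a coordinate $j$, and put $z=(\nu_{\varepsilon,j}-n_j)/\delta$. Insert $G=\delta\chi\zeta(u_\varepsilon)\sin z$ into the identity $\int\nabla G\,d\mu_\varepsilon=\int GH_\varepsilon\nu_\varepsilon\,d\mu_\varepsilon$. Since $|\nabla\zeta(u_\varepsilon)|\le Ce_\varepsilon$, this gives

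$$\Big|\int\chi\,\zeta(u_\varepsilon)\cos z\,(\nabla\nu_{\varepsilon,j}-\nabla n_j)\,d\mu_\varepsilon\Big|\le C\delta .$$

Statement (∗) applies to $(\zeta(u)\cos z-u^2)/u$, and to $\nabla n_j-A_j$, where $A_j$ is the $j$th row of $A$. As $u_\varepsilon B_\varepsilon$ is bounded in $L^2$, we may replace $\zeta(u_\varepsilon)\cos z$ by $u_\varepsilon^2$ and $\nabla n_j$ by $A_j$, with error $o(1)$. Letting $\delta\to0$ proves (14). It extends to continuous $\chi$ by density.

In (5) we have $(\kappa_1-\kappa_2)^2=2|B-\frac12(\operatorname{tr}B)(\mathrm{Id}-\nu\otimes\nu)|^2$. Thus $b=u^2q(\nu,u,B)$, where $q$ is a convex quadratic polynomial in $B$ with continuous coefficients. So

$$b_\varepsilon\ge u_\varepsilon^2q(\nu_\varepsilon,u_\varepsilon,A)+u_\varepsilon^2\,\partial_Bq(\nu_\varepsilon,u_\varepsilon,A):(B_\varepsilon-A).$$

Multiply by $\chi$ with $0\le\chi\le1$ and integrate. By (∗) we may replace $(\nu_\varepsilon,u_\varepsilon)$ by $(n,v)$ inside $\partial_Bq$. The last term then tends to zero by (14). Since $b\ge-C_1$ and the areas converge, letting $\chi\uparrow1$ off $S$ gives $\liminf\int b_\varepsilon\,d\mu_\varepsilon\ge\int_Mb\,d\mathcal H^2$.

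*Creases.* Let $\eta_0:\mathbb S^2\to\mathbb R$ be 1-Lipschitz for the geodesic distance, and let $\eta_\pm:\mathbb S^2\to[-1,1]$ be Lipschitz. Put

$$\eta(\nu,u)=\hat\sigma_\tau\eta_0(\nu)+(\Psi(u)-\Psi(\tau))_+\,\eta_{\operatorname{sign}u}(\nu).$$

Young's inequality, applied separately on $\{|u_\varepsilon|\le\tau\}$ and its complement, gives

$$|\nabla[\eta(\nu_\varepsilon,u_\varepsilon)]|\le e_\varepsilon+C1_{\{|u_\varepsilon|>\tau\}}|B_\varepsilon| .$$

For a unit vector $a$ and $\chi\in C_c^1(\mathbb R^3)$, Stokes' theorem gives $\int\nabla(\chi\eta)\cdot(\nu_\varepsilon\times a)\,d\mu_\varepsilon=0$. In the limit,

$$\Big|\int_M\eta(\nu,u)\,\nabla\chi\cdot(\nu\times a)\,d\mathcal H^2\Big|\le\int|\chi|\,d(\lambda+C\beta_\tau).$$

Apply Stokes' theorem on $M\setminus S$. The integral on the left becomes $\pm\int_S\chi\,[\eta]\,(\mathbf t\cdot a)\,d\mathcal H^1$ plus the integral over $M$ of $\chi$ times a bounded function. Here $[\eta]$ is the jump of $\eta(\nu,u)$ and $\mathbf t$ is the unit tangent of $S$. Restricting the resulting inequality of measures to $S$ gives

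$$\lambda\ge|[\eta]|\,|\mathbf t\cdot a|\,\mathcal H^1|_S .$$

At a point of $S$, the traces $(\nu^-,u^-)$ and $(\nu^+,u^+)$ are distinct. So we can choose $a=\mathbf t$, $\eta_0=\operatorname{dist}(\cdot,\nu^-)$, $\eta_{u^+}(\nu^+)=1$ and $\eta_{u^-}(\nu^-)=-1$. At that point, $[\eta]=\hat\sigma_\tau\omega+\sigma-2\Psi(\tau)$. The traces are continuous along $S$. Covering $S$ by short arcs and letting $\tau\to0$, we obtain $\lambda(S)\ge\int_S(\sigma+\hat\sigma\omega)\,d\mathcal H^1$.

*Tethers.* We have $\hat\sigma_\tau\beta\le\lambda+\hat\sigma\beta_\tau$, so $\lambda\ge\hat\sigma\beta$ on $T$. At an interior point of a tether, let $D_r$ be the closed cylinder of radius $r$ and length $2r$ centred there, with axis tangent to the tether. For small $r$, the set $(M\cup T)\cap D_r$ is a curve of length $2r+o(r)$ joining the two bases. For small $\varepsilon$, $\Sigma_\varepsilon$ avoids the lateral boundary.

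Slice $\Sigma_\varepsilon\cap D_r$ by the axial coordinate $\ell$. A nonempty slice cannot lie between two empty ones, because $\Sigma_\varepsilon$ is connected and not contained in $D_r$. So the levels of the empty slices form an interval. Its length tends to zero by Hausdorff convergence.

Almost every other slice consists of closed immersed plane curves, with curvature at most $|B_\varepsilon|/|\nabla\ell|$ by Meusnier's formula. Each has total absolute curvature at least $2\pi$, by Fenchel's theorem. The coarea formula gives $\beta(D_r)\ge2\pi\cdot2r$. Since $\beta$ is supported in $M\cup T$, differentiating along the tether gives $\lambda(T\setminus M)\ge2\pi\hat\sigma\mathcal H^1(T)$.

Adding the three estimates proves the lower bound.

### Upper bound

*Creases.* Near a curve of $S$, use Fermi coordinates $\Phi(t,\rho)$ on each side, where $t$ is arclength along the curve. The vectors $a^\pm(t)=\partial_\rho\Phi(t,0\pm)$ are unit normals to the curve and enclose the angle $\omega(t)<\pi$.

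Fix $\eta>0$ and put $w=\sqrt{\omega^2+\eta^2}/\hat\sigma$, a smooth positive function of $t$. Let $a(t,z)$ equal $a^-$ for $z\le-w$ and $a^+$ for $z\ge w$. In between, let it rotate through the angle $\omega$ at a constant rate in the normal plane. With a fixed cutoff $\chi$ equal to 1 near 0, and $p$ from (7), set

$$\Phi_\varepsilon=\Phi+\varepsilon\chi(\rho)\int_0^{\rho/\varepsilon}\big(a(t,z)-a^{\operatorname{sign}z}(t)\big)dz,\qquad u_\varepsilon=u\,p\big((|\rho|/\varepsilon-w)_+\big).$$

For small $\varepsilon$, $\Phi_\varepsilon$ is a $C^{1,1}$ immersion. Outside the strip $|\rho|\le\varepsilon w$, it differs from $\Phi$ by $O(\varepsilon)$ in $C^2$. There the bending energy converges to that of $M$, and the profiles cost at most $\sigma+2\eta+o(1)$ per unit length.

Inside the strip, $u_\varepsilon=0$ and the metric is Euclidean up to $O(\varepsilon)$. All second derivatives are bounded except $\partial_\rho^2\Phi_\varepsilon=\varepsilon^{-1}\partial_za+O(1)$. The limiting cost of the strip is therefore at most

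$$\int\Big(2wW(0)+\frac{\omega^2}{2w}\Big)dt\le\int\hat\sigma\sqrt{\omega^2+\eta^2}\,dt .$$

*Tethers.* Approximate $T$, in length and in Hausdorff distance, by a polygonal graph that still connects the components of $M$. Arrange that the edges at each vertex have distinct directions. Arrange also that the graph is attached at distinct points of $M\setminus S$, each by a single edge leaving in the direction $\nu$. Other crossings do not matter, since competitors are immersed.

Near an attachment point, $M$ is a graph over its tangent plane. Cutting off the graph function in a disc of radius $\delta$ makes $M$ flat near that point. Curvatures stay bounded, so the energy changes by $O(\delta^2)$.

Replace each edge by a cylinder of radius $2\varepsilon/\hat\sigma$, with outward normal and $u=0$. It costs $2\pi\hat\sigma$ per unit length. At each vertex and attachment point, join the pieces by the $\varepsilon$-dilation of a fixed smooth junction with $u=0$. Around each attachment, let $u$ pass linearly to $\pm1$ on a flat annulus with radii of order $\varepsilon$. Each junction costs $O(\varepsilon)$.

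A diagonal sequence now converges to $(M,u,T)$ and satisfies the required energy bound.

*Constraints.* These constructions can be made to leave two fixed small discs of $M$ unchanged, one in each phase. In one of them, replace $u$ by $u\langle(d-r)/\varepsilon\rangle$, where $d$ is the geodesic distance from the centre and $r\in[-\varepsilon,\delta]$. By continuity in $r$, a suitable choice of disc and of $r$ changes $\int u\,d\mu$ by any prescribed amount in $[-c\delta^2,c\delta^2]$. The cost is $O(\delta+\varepsilon)$.

Letting $\delta\to0$ slowly, we achieve $\int(u_\varepsilon-m)\,d\mu_\varepsilon=0$. A dilation by $1+o(1)$ then restores the area. ∎
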